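\documentclass[10pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,enumitem}

\theoremstyle{plain}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\newcommand{\oo}{\mathfrak{o}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Nm}{\mathbf{N}}
\newcommand{\qr}{\mathrm{qr}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newcommand{\num}[1]{\medskip\noindent\textbf{#1.} --- }

\title{Orbital integrals on $GL(N,F)$ and ideals of $\mathfrak{o}[t]$}
\author{Claude}
\date{Autonomous unpublished manuscript}
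\keywords{orbital integral, Weyl discriminant, zeta function of an order, index form}

\begin{document}

\begin{abstract}
Let $F$ be a non-Archimedean local field, of any characteristic, with ring of
integers $\oo$. Lemaire has shown that the quasi-regular orbital integrals on
$G=GL(N,F)$ become bounded after multiplication by $\eta_G^{1/2}$, where
$\eta_G$ is a corrected Weyl discriminant, and that $\eta_G^{-1/2-\epsilon}$ is
locally integrable when $N(N-1)\epsilon<1$. We give a short elementary proof of
both results and of their Lie algebra versions, without descent, germs or
strata. The bound is explicit. It is obtained by letting the translations
$t\mapsto t+s$ act on the ideals of $\oo[t]$.

\smallskip\noindent\textsc{R\'esum\'e.}
Nous red\'emontrons par des moyens \'el\'ementaires deux r\'esultats de Lemaire
sur $G=GL(N,F)$, valables en toute caract\'eristique: la majoration uniforme des
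int\'egrales orbitales normalis\'ees, et l'int\'egrabilit\'e locale de
$\eta_G^{-1/2-\epsilon}$ pour $N(N-1)\epsilon<1$. La majoration, explicite,
provient de l'action des translations sur les id\'eaux de $\oo[t]$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

\num{1.1}
Much of the harmonic analysis on a $p$-adic group, including the local trace
formula, depends on two estimates for orbital integrals. Over a local function
field these estimates have to be reformulated. For $GL(N)$ this was done by
Lemaire \cite{L}, who proved them at the end of a long study of the
neighbourhoods of inseparable elements. The purpose of this note is to prove
them directly, by an argument in which the characteristic plays no role.

\num{1.2}
Let $F$ be a non-Archimedean local field. We write $\oo$ for its ring of
integers, $\pp=\varpi\oo$ for the maximal ideal, $\kappa$ for the residue field,
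$q$ for the order of $\kappa$, $\nu$ for the normalized valuation, and
$|x|=q^{-\nu(x)}$. Fix $N\geq 1$ and put
\[
V=F^N,\quad \g=M(N,F),\quad G=GL(N,F),\quad \kk=M(N,\oo),\quad K=GL(N,\oo).
\]
The Haar measures on $G$ and $\g$ give volume $1$ to $K$ and to $\kk$
respectively.

Let $D_G$ be the Weyl discriminant. In characteristic zero, Harish-Chandra proved
that the regular semisimple orbital integrals of a test function, multiplied by
$|D_G|^{1/2}$, are bounded, and that $|D_G|^{-1/2-\epsilon}$ is locally
integrable for small $\epsilon>0$ \cite[Theorems 13--15]{HC}. His method meets two
obstacles in characteristic $p$. There may be infinitely many conjugacy classes
of maximal tori, so that estimates must be uniform in the torus. There are also
elements with closed orbit that are not semisimple, and near these his descent to
the centralizer breaks down.

\num{1.3}
We recall the definitions of \cite{L}. An element $\gamma\in\g$ is
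\emph{quasi-regular} if the algebra $E=F[\gamma]$ has dimension $N$ and is a
product of fields $E_1\times\cdots\times E_r$, separable over $F$ or not. These
elements form the set $\g_\qr$, and $G_\qr=G\cap\g_\qr$. For such a $\gamma$, the
$E$-module $V$ is free of rank one. Write $V=\bigoplus V_i$,
$\gamma=(\gamma_1,\dots,\gamma_r)$ and $\mm=\prod\End_F(V_i)$. Let $e_i$, $f_i$
and $N_i=e_if_i$ be the ramification index, the residue degree and the degree of
$E_i/F$. Give $A_\gamma=(F^\times)^r\subset E^\times$ the Haar measure $da$ for
which $(\oo^\times)^r$ has volume $1$. For a function $\phi$ on $\g$ or on $G$,
put
\[
\OO_\gamma(\phi)=\int_{A_\gamma\backslash G}\phi(g^{-1}\gamma g)\,\frac{dg}{da}.
\]

If $\gamma_i\in\oo_{E_i}$, define $c(\gamma_i)$ by
$\{x\in E_i: x\oo_{E_i}\subset\oo[\gamma_i]\}=\pp_{E_i}^{c(\gamma_i)}$. The
definition is extended to all $\gamma_i$ by the rule
\[
c(z\gamma_i)=c(\gamma_i)+e_i(N_i-1)\nu(z),\qquad z\in F^\times, \tag{1}
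\]
whose consistency is checked in 2.2. For $\gamma_i\neq0$, put
$\tilde c(\gamma_i)=c(\gamma_i)-(N_i-1)\nu_{E_i}(\gamma_i)$. The normalization
factors are\footnote{These are the definitions in \cite[3.10, 3.11, 4.1, 4.2]{L}.
In the introduction of \cite{L}, the term $e-1$ in $\eta_\g$ is printed with the
opposite sign. That would change $\eta_\g$ by a factor between $1$ and $q^{2N}$,
which affects none of the four assertions of 1.4.}
\begin{align*}
\eta_\g(\gamma)&=|\det(\ad_\gamma;\g/\mm)|\,\prod_i q^{-f_i(c(\gamma_i)+e_i-1)},
 &&\gamma\in\g_\qr,\\
\eta_G(\gamma)&=|\det(1-\Ad_\gamma;\g/\mm)|\,\prod_i q^{-f_i(\tilde c(\gamma_i)+e_i-1)},
 &&\gamma\in G_\qr.
\end{align*}
Finally $I^\g(\gamma,\phi)=\eta_\g(\gamma)^{1/2}\OO_\gamma(\phi)$ and
$I^G(\gamma,\phi)=\eta_G(\gamma)^{1/2}\OO_\gamma(\phi)$.

\num{1.4}
We prove the four assertions that make up the main theorem of \cite[1.7]{L}. Let
$\epsilon>0$ satisfy $N(N-1)\epsilon<1$. On the group:
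\begin{enumerate}[leftmargin=22pt]
\item[(1)] $\sup_{\gamma\in G_\qr}|I^G(\gamma,\phi)|<+\infty$ for each
$\phi\in C_c^\infty(G)$;
\item[(2)] $\eta_G^{-1/2-\epsilon}$ is locally integrable on $G$.
\end{enumerate}
On the Lie algebra:
\begin{enumerate}[leftmargin=22pt]
\item[(3)] $\sup_{\gamma\in\g_\qr}|I^\g(\gamma,\phi)|<+\infty$ for each
$\phi\in C_c^\infty(\g)$;
\item[(4)] $\eta_\g^{-1/2-\epsilon}$ is locally integrable on $\g$.
\end{enumerate}
The proof also gives a bound that does not depend on $F$, namely
$I^\g(\gamma,\one_\kk)\leq N(4N)^N$.

\num{1.5}
By positivity and homogeneity, (3) reduces to the single function $\one_\kk$.
Suppose that the characteristic polynomial $P$ of $\gamma$ lies in $\oo[t]$. Up to
a bounded factor, $I^\g(\gamma,\one_\kk)$ is then equal to
\[
Z(P)=\sum_{I\ni P}\,[\oo[t]:I]^{-1},
\]
where $I$ runs over the ideals of finite index of $\oo[t]$ (Section 2). Keep only
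the condition that $I$ contains \emph{some} monic polynomial of degree $N$. The
sum then diverges, but slowly: the ideals with $I\cap\oo=\pp^k$ contribute
$O(k^{N-1})$. Now $Z(P)$ does not change when $P(t)$ is replaced by $P(t+s)$, while
by Lagrange interpolation an ideal can contain only a few of these translates.
Averaging over $s$ gains a factor $Nq^{-k/N}$, and the sum converges (Section 3).

To deduce (4), we apply Weyl's integration formula twice. Applied to $\one_\kk$, it
controls the infinite sum over the tori. On each torus, what remains is a product
of $N(N-1)/2$ linear forms, and H\"older's inequality gives exactly the condition
$N(N-1)\epsilon<1$ (Section 4). The group case follows at once (Section 5). Apart
from Weyl's formula, recalled in 4.3, we use only textbook algebra and
integration. No result of \cite{L} is used.

\num{1.6}
The proof in \cite{L} constructs a central descent near inseparable elements, by
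means of the simple strata of Bushnell and Kutzko and of close local fields, and
combines it with Shalika germs. That descent has its own interest, and we do not
recover it.

The work closest to ours in method is Yun's \cite{Y}. The identity of 2.3 is his
\cite[Theorem 2.5(2), \S4]{Y}, and belongs to the theory of zeta functions of
orders of Solomon and Bushnell--Reiner. The idea of estimating orbital integrals
by counting ideals in a two-dimensional regular ring is also his. The enumeration
in 3.1 is a weak form of formulas found in \cite{Sg} and \cite[\S4]{Y}. We include
short proofs of both facts. Yun's upper bound \cite[Theorem 1.5]{Y} is a
polynomial in $q$ with the right leading term, but its other coefficients are
unbounded as $\gamma$ varies, so it does not give (3). The new step is the
averaging over translations in 3.2.

More recently, Aizenbud, Avni, Gourevitch, Kazhdan and Sayag \cite{AAGKS} used an
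explicit resolution of singularities to show that the characteristic polynomial
map sends smooth compactly supported measures on $\g$ to measures with density in
$L^r$, for every finite $r$. Such densities are essentially normalized orbital
integrals, and (3) corresponds to the case $r=\infty$, which their theorem does not
cover. Finally, our control of the sum over the tori is modelled on one of Serre's
proofs of his mass formula \cite{Se}, in which Weyl's formula is applied to a set
of known volume.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Index, conductor and zeta value (reminders)}

\subsection{Duality}
Call $\gamma\in\g_\qr$ \emph{integral} if its characteristic polynomial $P$ lies in
$\oo[t]$, that is, if $\gamma$ belongs to $\oo_E=\prod\oo_{E_i}$. For such a
$\gamma$, put
\[
R=\oo[\gamma]\simeq\oo[t]/(P),\qquad \iota(\gamma)=[\oo_E:R].
\]
Let $X$ be the set of $\oo$-lattices in $E$ that are stable under $\gamma$.

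Let $\lambda:E\to F$ be the coefficient of $\gamma^{N-1}$ in the basis
$1,\gamma,\dots,\gamma^{N-1}$. The matrix $(\lambda(\gamma^{i+j}))_{0\leq i,j<N}$
has entries in $\oo$, equal to $0$ for $i+j<N-1$ and to $1$ for $i+j=N-1$. It
therefore lies in $GL(N,\oo)$. So the form $\lambda(xy)$ is non-degenerate, and $R$
is its own dual for the duality of lattices
$L\mapsto L^*=\{x\in E:\lambda(xL)\subset\oo\}$. This duality is an involution of
$X$ that reverses inclusions and preserves indices. Hence:
\begin{enumerate}[leftmargin=22pt]
\item[(1)] $L\mapsto L^*$ is a bijection from $\{L\in X:L\supset R\}$ onto the set
of ideals of finite index of $R$, and $[L:R]=[R:L^*]$.
\end{enumerate}
For $L\in X$ we have $L=LR$, so $L^*=\{x:xL\subset R^*\}=\{x:xL\subset R\}$. Taking
$L=\oo_E$ gives:
\begin{enumerate}[leftmargin=22pt]
\item[(2)] the conductor $\{x\in E:x\oo_E\subset R\}$ has index $\iota(\gamma)^2$
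in $\oo_E$.
\end{enumerate}

\subsection{The factors $\eta_\g$ and $\eta_G$}
If $\gamma_i$ is integral, then 2.1.(2), applied to $\gamma_i$, reads
$q^{f_ic(\gamma_i)}=\iota(\gamma_i)^2$. For $z\in\oo\smallsetminus\{0\}$, a
comparison of the power bases gives
$\iota(z\gamma_i)^2=|z|^{-N_i(N_i-1)}\iota(\gamma_i)^2$. This shows that the rule
1.3.(1) is consistent.

\begin{lem}
Let $\gamma\in\g_\qr$.
\begin{enumerate}[leftmargin=25pt]
\item[\rm(i)] For $z\in F^\times$, we have
$\eta_\g(z\gamma)=|z|^{N(N-1)}\eta_\g(\gamma)$.
\item[\rm(ii)] If $\gamma$ is integral, then
$\eta_\g(\gamma)=q^{-(N-\sum f_i)}\,\iota(\gamma)^{-2}$.
\item[\rm(iii)] If $\gamma\in G$, then
$\eta_\g(\gamma)=|\det\gamma|^{N-1}\eta_G(\gamma)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) In the definition of $\eta_\g$, the determinant is homogeneous of degree
$N^2-\sum N_i^2$ and the $i$-th factor is homogeneous of degree $N_i(N_i-1)$.

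(ii) Let $P_i$ be the minimal polynomial of $\gamma_i$. We have
$\g/\mm=\bigoplus_{i\neq j}\Hom(V_j,V_i)$, and the determinant of $\ad_\gamma$ on
$\Hom(V_j,V_i)$ is $\pm\Res(P_i,P_j)$. Hence
\[
\eta_\g(\gamma)=q^{-(N-\sum f_i)}\prod_{i<j}|\Res(P_i,P_j)|^2\,
\prod_i\iota(\gamma_i)^{-2}.
\]
If $Q_1,Q_2\in\oo[t]$ are monic and coprime in $F[t]$, the injection of
$\oo[t]/(Q_1Q_2)$ into $\oo[t]/(Q_1)\times\oo[t]/(Q_2)$ has cokernel
$\oo[t]/(Q_1,Q_2)$, of order $|\Res(Q_1,Q_2)|^{-1}$. By induction on $r$, the index
of $R$ in $\prod\oo[\gamma_i]$ is $\prod_{i<j}|\Res(P_i,P_j)|^{-1}$, and (ii)
follows.

(iii) On $\Hom(V_j,V_i)$ we have $\ad_\gamma(y)=(\Ad_\gamma(y)-y)\gamma_j$, and
$y\mapsto y\gamma_j$ has determinant $(\det\gamma_j)^{N_i}$. So the ratio of the
determinants in $\eta_\g$ and $\eta_G$ is $\prod_j|\det\gamma_j|^{N-N_j}$. The
ratio of the $j$-th factors is
$q^{-f_j(N_j-1)\nu_{E_j}(\gamma_j)}=|\det\gamma_j|^{N_j-1}$.
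\end{proof}

\subsection{Yun's formula}
Let $\gamma\in\g_\qr$. If $\gamma$ is not integral, its orbit does not meet $\kk$,
and $\OO_\gamma(\one_\kk)=0$. Suppose that $\gamma$ is integral, and identify the
$E$-module $V$ with $E$. The map $g\mapsto g\oo^N$ identifies $G/K$ with the set of
lattices, and $g^{-1}\gamma g\in\kk$ if and only if $g\oo^N\in X$. The group
$\Lambda=(\varpi^{\mathbb Z})^r$ acts freely on lattices, and
$A_\gamma=\Lambda\times(\oo^\times)^r$. Therefore
\[
\OO_\gamma(\one_\kk)=\#(\Lambda\backslash X)\geq1. \tag{1}
\]
All sums and integrals here have non-negative terms, and the value $+\infty$ is
allowed for the moment. Define $Z(P)$ as in 1.5.

\begin{lem}
For integral $\gamma\in\g_\qr$, we have
$\OO_\gamma(\one_\kk)=\iota(\gamma)\,Z(P)\prod_i e_i(1-q^{-f_i})$.
\end{lem}

\begin{proof}
Let $dx$ be the Haar measure on $E$ with $\vol(\oo_E)=1$. Let $\|x\|$ be the factor
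by which $x\in E^\times$ multiplies volumes, and put $d^\times x=dx/\|x\|$. The
volume of $\Lambda\backslash E^\times$ is $v=\prod_ie_i(1-q^{-f_i})$.

For $L\in X$, put $w(L)=[L:R]^{-1}$ if $L\supset R$, and $w(L)=0$ otherwise. By
2.1.(1) we have $\sum_{L\in X}w(L)=Z(P)$. The lattice $x^{-1}L$ contains $R$ if and
only if $x\in L$, and in that case $w(x^{-1}L)=\|x\|\vol(R)/\vol(L)$. Since
$E\smallsetminus E^\times$ has measure zero,
\[
\int_{E^\times}w(x^{-1}L)\,d^\times x=\vol(R)=\iota(\gamma)^{-1}.
\]
Sum this over representatives $L$ of $\Lambda\backslash X$. Each $x\in E^\times$
permutes $X$, so
\[
\iota(\gamma)^{-1}\,\#(\Lambda\backslash X)
=\int_{\Lambda\backslash E^\times}\sum_{L\in X}w(x^{-1}L)\,d^\times x=v\,Z(P).
\qedhere
\]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Ideals of $\oo[t]$}

\subsection{An enumeration}
For $k\geq0$, let $\II_k$ be the set of ideals $I$ of $\oo[t]$ that contain a monic
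polynomial of degree $N$ and satisfy $I\cap\oo=\pp^k$. Such an ideal has finite
index, which we denote by $\Nm(I)$. The only element of $\II_0$ is $\oo[t]$.

\begin{lem}
For all $k\geq 0$, we have
$\displaystyle\sum_{I\in\II_k}\Nm(I)^{-1}\leq\binom{k+N-1}{k}$.
\end{lem}

\begin{proof}
Let $I\in\II_k$ with $k\geq1$. Put
\[
I'=\{a\in\oo[t]:\varpi a\in I\}\in\II_{k-1},\qquad
d=d(I)=\dim_\kappa\oo[t]/(I+(\varpi)).
\]
Then $1\leq d\leq N$, and $d(I')\leq d$ because $I'\supset I$. Multiplication by
$\varpi$ embeds $\oo[t]/I'$ in $\oo[t]/I$ with cokernel $\oo[t]/(I+(\varpi))$, so
$\Nm(I)=q^d\,\Nm(I')$.

The image of $I$ in $\kappa[t]$ is generated by a polynomial of degree $d$. By
Nakayama's lemma, $1,t,\dots,t^{d-1}$ span the $\oo$-module $\oo[t]/I$, so $I$
contains a monic polynomial $Q$ of degree $d$. The reduction of $Q$ generates the
image of $I$, and $I\cap(\varpi)=\varpi I'$. Hence
\[
I=(Q)+\varpi I',\qquad Q\in I'.
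\]
Now fix $I'$ and $d$. The polynomials of degree $<d$ in $I'$ form a free
$\oo$-module $M$ of rank at most $d$. Any two possible $Q$ differ by an element of
$M$, and they give the same ideal if they differ by an element of $\varpi M$. So
there are at most $q^d$ ideals $I$ with this $I'$ and this $d$, and the sum of their
weights $\Nm(I)^{-1}$ is at most $\Nm(I')^{-1}$.

By induction on $k$, the ideals $I\in\II_k$ for which $d(I),d(I'),d(I''),\dots$ is a
given sequence $N\geq d_1\geq\dots\geq d_k\geq1$ have total weight at most $1$.
There are $\binom{k+N-1}{k}$ such sequences.
\end{proof}

\subsection{Averaging over translations}

\begin{prop}
For every monic polynomial $P\in\oo[t]$ of degree $N$, we have
\[
Z(P)\leq N\,(1-q^{-1/N})^{-N}.
\]
\end{prop}

\begin{proof}
Write $Z(P)=\sum_{k\geq0}Z_k(P)$, where $Z_k(P)$ is the sum of $\Nm(I)^{-1}$ over
the ideals $I\in\II_k$ that contain $P$. For $s\in\oo$, put $P_s(t)=P(t+s)$. The
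automorphism $t\mapsto t+s$ of $\oo[t]$ permutes $\II_k$ and preserves indices, so
$Z_k(P_s)=Z_k(P)$.

Fix $k$, put $m=\lceil k/N\rceil$, and let $S\subset\oo$ be a set of
representatives of $\oo/\pp^m$. We claim:
\begin{enumerate}[leftmargin=22pt]
\item[(1)] an ideal $I\in\II_k$ contains $P_s$ for at most $N$ values of $s\in S$.
\end{enumerate}
Suppose that $I$ contains $P_{s_0},\dots,P_{s_N}$, with distinct $s_i\in S$. Then
$k\geq1$. As a polynomial in $s$, $P(t+s)$ is monic of degree $N$. Comparing the
coefficients of $s^N$ in Lagrange's interpolation formula, we get
\[
1=\sum_{i=0}^N\frac{P_{s_i}(t)}{\prod_{j\neq i}(s_i-s_j)}.
\]
Each denominator has valuation at most $N(m-1)\leq k-1$. Multiplying by
$\varpi^{k-1}$ shows that $\varpi^{k-1}\in I$, which contradicts $I\cap\oo=\pp^k$.
This proves (1).

From (1) and the lemma of 3.1 we obtain
\[
q^m\,Z_k(P)=\sum_{s\in S}Z_k(P_s)\leq N\sum_{I\in\II_k}\Nm(I)^{-1}
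\leq N\binom{k+N-1}{k}.
\]
Hence $Z(P)\leq N\sum_{k\geq0}\binom{k+N-1}{k}q^{-k/N}=N(1-q^{-1/N})^{-N}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Results on the Lie algebra}

\subsection{The bound on $I^\g$}
Put $C=N(4N)^N$. We have $\prod e_i\leq2^N$ and
$1-q^{-1/N}\geq1-2^{-1/N}\geq1/(2N)$. So 2.3 and 3.2 give, for every integral
$\gamma\in\g_\qr$,
\[
1\leq\OO_\gamma(\one_\kk)\leq C\,\iota(\gamma). \tag{1}
\]
The next proposition contains 1.4.(3).

\begin{prop}
Let $\phi\in C_c^\infty(\g)$ have support in $\varpi^{-n}\kk$. For all
$\gamma\in\g_\qr$, the integral $\OO_\gamma(\phi)$ converges absolutely, and
\[
|I^\g(\gamma,\phi)|\leq C\,q^{nN(N-1)/2}\sup|\phi|.
\]
\end{prop}

\begin{proof}
Put $\gamma'=\varpi^n\gamma$. Then
$\OO_\gamma(|\phi|)\leq\sup|\phi|\cdot\OO_{\gamma'}(\one_\kk)$. This vanishes unless
$\gamma'$ is integral. In that case, parts (i) and (ii) of the lemma of 2.2 give
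$\eta_\g(\gamma)^{1/2}\leq q^{nN(N-1)/2}\iota(\gamma')^{-1}$, and we apply (1).
\end{proof}

\subsection{The index form}
In 4.2 and 4.3 we assume $N\geq2$, since $\eta_\g=1$ when $N=1$. Fix $\epsilon>0$
with $\tau=N(N-1)\epsilon<1$, and put
\[
B=\int_\oo|s|^{-\tau}ds=\frac{1-q^{-1}}{1-q^{\tau-1}}.
\]
Let $E$ be an \'etale $F$-algebra of degree $N$, with the measure $dx$ that gives
volume $1$ to $\oo_E$. Choose an $\oo$-basis $\omega_1,\dots,\omega_N$ of $\oo_E$.
For $x=\sum x_a\omega_a$, let $\Delta_E(x)$ be the determinant of
$1,x,\dots,x^{N-1}$ in this basis. It is a polynomial in $\oo[x_1,\dots,x_N]$. It is
non-zero exactly at the generators of the algebra $E$, and
$|\Delta_E(x)|=\iota(x)^{-1}$ for a generator $x\in\oo_E$. If
$\sigma_1,\dots,\sigma_N$ are the $F$-homomorphisms of $E$ into an algebraic closure
$\overline F$, Vandermonde's formula gives
\[
\det(\sigma_i\omega_a)\,\Delta_E(x)=\prod_{i<j}(\sigma_jx-\sigma_ix),
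\qquad\det(\sigma_i\omega_a)\neq0. \tag{1}
\]

\begin{lem}
For every $E$, we have $\displaystyle\int_{\oo_E}|\Delta_E|^{-2\epsilon}dx\leq B$
and $\displaystyle\int_{\oo_E}|\Delta_E|^{2}dx\geq B^{-1/\epsilon}$.
\end{lem}

\begin{proof}
The algebra $\oo_E/\pp\oo_E$ is the product of the
$\kappa_{E_i}[u]/(u^{e_i})$, where $\kappa_{E_i}$ is the residue field of $E_i$. So
$\oo_E\otimes_\oo\overline\kappa$ is a product of algebras
$\overline\kappa[u]/(u^{m_j})$. By the Chinese remainder theorem it is isomorphic to
$\overline\kappa[u]/\prod_j(u-a_j)^{m_j}$, for any distinct
$a_j\in\overline\kappa$. It is thus generated by one element, so the polynomial
$\Delta_E$ is not zero modulo $\pp$. In other words its Gauss norm, the largest
absolute value of a coefficient, is $1$.

The Gauss norm is multiplicative on $\overline F[x_1,\dots,x_N]$. By (1) we can
therefore write $\Delta_E=\ell_1\cdots\ell_h$, where $h=N(N-1)/2$ and each $\ell_j$
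is a linear form over $\overline F$ of Gauss norm $1$.

Let $b\in\overline F$, and let $s_0\in\oo$ be a point of $\oo$ nearest to $b$. The
ultrametric inequality gives $|s-s_0|\leq|s-b|$ for all $s\in\oo$, so
$\int_\oo|s-b|^{-\tau}ds\leq B$. Integrating first in a variable whose coefficient
in $\ell_j$ has absolute value $1$, we find
$\int_{\oo_E}|\ell_j|^{-\tau}dx\leq B$. Since $2h\epsilon=\tau$, H\"older's
inequality yields
\[
\int_{\oo_E}|\Delta_E|^{-2\epsilon}dx
\leq\prod_{j=1}^h\Bigl(\int_{\oo_E}|\ell_j|^{-\tau}dx\Bigr)^{1/h}\leq B.
\]
The second estimate follows from the first by Jensen's inequality, applied to the
convex decreasing function $y\mapsto y^{-1/\epsilon}$.
\end{proof}

\subsection{Integrability of $\eta_\g^{-1/2-\epsilon}$}
Let $E$ run over the isomorphism classes of \'etale $F$-algebras of degree $N$, each
embedded in $\g$ by its regular representation. We use Weyl's integration formula in
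the following form: there are constants $c_E>0$ such that, for every measurable
function $\phi\geq0$ on $\g$,
\[
\int_\g\phi(y)\,dy=\sum_Ec_E\int_E|\Delta_E(x)|^2\,\OO_x(\phi)\,dx. \tag{1}
\]
The usual proof is valid in every characteristic. Indeed, consider the map
\[
(E^\times\backslash G)\times\{x\in E:\Delta_E(x)\neq0\}\longrightarrow\g,
\qquad(g,x)\longmapsto g^{-1}xg.
\]
Up to a constant, its Jacobian is
$|\det(\ad_x;\g/E)|=\prod_{i\neq j}|\sigma_ix-\sigma_jx|$. By 4.2.(1) this is a
non-zero constant times $|\Delta_E(x)|^2$. So the map is a local isomorphism, and its
non-empty fibres have $\#\mathrm{Aut}_F(E)$ elements. As $E$ varies, the images are
disjoint open sets, hence countable in number. Their union is the set of matrices
whose characteristic polynomial has non-zero discriminant, and its complement has
measure zero. This gives (1). It also shows that $\iota$ and $\eta_\g$ are locally
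constant outside a closed null set, hence measurable. We shall not need the values of
the $c_E$.

\begin{prop}
The function $\eta_\g^{-1/2-\epsilon}$ is locally integrable on $\g$.
\end{prop}

\begin{proof}
By part (i) of the lemma of 2.2 it suffices to integrate over $\kk$, and by part (ii)
it suffices to show that $\int_\kk\iota(y)^{1+2\epsilon}dy$ is finite.

First apply (1) to $\phi=\one_\kk$. The lower bounds in 4.1.(1) and in the lemma of
4.2 give
\[
1=\sum_Ec_E\int_{\oo_E}|\Delta_E(x)|^2\,\OO_x(\one_\kk)\,dx
\geq B^{-1/\epsilon}\sum_Ec_E.
\]
Next apply (1) to $\phi=\iota^{1+2\epsilon}\one_\kk$. The function $\iota$ is
invariant under conjugation and equals $|\Delta_E|^{-1}$ on the generators in
$\oo_E$. So the corresponding upper bounds give
\begin{align*}
\int_\kk\iota(y)^{1+2\epsilon}dy
&=\sum_Ec_E\int_{\oo_E}|\Delta_E(x)|^{1-2\epsilon}\,\OO_x(\one_\kk)\,dx\\
&\leq C\sum_Ec_E\int_{\oo_E}|\Delta_E(x)|^{-2\epsilon}dx
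\;\leq\;C\,B^{1+1/\epsilon}.\qedhere
\end{align*}
\end{proof}

This proves 1.4.(4).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Results on the group}

\subsection{The bound on $I^G$}
Since $G$ is open in $\g$, extension by zero embeds $C_c^\infty(G)$ in
$C_c^\infty(\g)$.

\begin{prop}
For each $\phi\in C_c^\infty(G)$, the function $\gamma\mapsto I^G(\gamma,\phi)$ is
bounded on $G_\qr$.
\end{prop}

\begin{proof}
Choose $a>0$ such that $|\det|\geq a$ on the support of $\phi$. If
$\OO_\gamma(\phi)\neq0$, then $|\det\gamma|\geq a$. Part (iii) of the lemma of 2.2
then gives $|I^G(\gamma,\phi)|\leq a^{-(N-1)/2}|I^\g(\gamma,\phi)|$, and the right
side is bounded by 4.1.
\end{proof}

\subsection{Integrability of $\eta_G^{-1/2-\epsilon}$}

\begin{prop}
If $\epsilon>0$ and $N(N-1)\epsilon<1$, then $\eta_G^{-1/2-\epsilon}$ is locally
integrable on $G$.
\end{prop}

\begin{proof}
The Haar measure of $G$ is a constant multiple of $|\det y|^{-N}dy$, and
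$\eta_G=|\det|^{1-N}\eta_\g$. On a compact subset of $G$, the function $|\det|$ is
bounded above and away from $0$. So the assertion follows from 4.3.
\end{proof}

These two propositions are 1.4.(1) and 1.4.(2).

\end{document}
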